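# Independent transversals in graphs without triangles or large cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the vertices of a graph $H$ be partitioned so that the vertices of each part have average degree at most $d$, and no vertex has more than $\mu=o(d)$ neighbours in one part. We prove that if $H$ is triangle-free, then parts of size $(1+o(1))d/\log(d/\mu)$ guarantee an independent transversal. This proves a strong form of a conjecture of Cambie and Kang and extends Molloy's theorem from vertex degrees to average colour-degrees. For $K_r$-free $H$ we prove, using a lemma of OpenAI, that parts of size $O_r(d/\log(d/\mu))$ suffice. This proves a conjecture of Anderson, Bernshteyn and Dhawan. We also determine the largest adaptable choosability of a triangle-free multigraph of given maximum degree to within a factor $\sqrt2+o(1)$, and answer a question of Aliaj and Molloy.

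## 1. Introduction

Graphs are finite and logarithms are natural. A *partitioned graph* is a graph $H$ with a partition of its vertices into independent sets $V_i$, called *parts*. An *independent transversal* is an independent set with one vertex in each part. The *local degree* is the largest number of neighbours that a vertex has in one part.

A colouring problem on a graph $G$ gives a partitioned graph: the parts are the lists of colours, and the edges join forbidden pairs. Local degree at most one is exactly correspondence colouring, which includes list colouring. The degrees in $H$ are then called *colour-degrees*. They are at most $\Delta(G)$ and can be far smaller.

### Known results

If $H$ has maximum degree $d$, parts of size $2d$ suffice (Haxell [12]). If the local degree is $o(d)$, parts of size $(1+o(1))d$ suffice (Loh and Sudakov [15]). This remains true when $d$ only bounds the average degree in each part (Kang and Kelly [14]; Glock and Sudakov [11]).

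Excluding a subgraph should save a logarithmic factor. In terms of the *vertex* degree $\Delta=\Delta(G)$, this is now known. For triangle-free $G$, Johansson [13] proved that lists of size $O(\Delta/\log\Delta)$ suffice. Molloy [17] obtained $(1+o(1))\Delta/\log\Delta$, and Bernshteyn [7] extended this to correspondence colouring. Deng, Tang and Yang [10] obtained the same bound for ordinary colouring with any forbidden 3-colourable subgraph. OpenAI [18] proved the bound $O_r(\Delta/\log\Delta)$ for correspondence colouring of $K_r$-free graphs.

In terms of the colour-degree there are two conjectures. In both, $H$ has local degree one and maximum degree $d\to\infty$.

* **Cambie and Kang** [9, Conjecture 4]. If $G$ is triangle-free, then parts of size $(1+o(1))d/\log d$ suffice. They also raise the bolder version in which only $H$ is triangle-free.
* **Anderson, Bernshteyn and Dhawan** [5, Conjecture 1.9]. For every graph $F$, if $H$ is $F$-free, then parts of size $O_F(d/\log d)$ suffice.

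Amini and Reed [3] and Alon and Assadi [2] proved the bound $O(d/\log d)$ for list colouring of triangle-free graphs. The constant $1$ was known when $G$ is bipartite [9] and when $H$ is $K_{t,t}$-free [4]. For triangle-free $H$, and more generally for $K_{1,t,t}$-free $H$, the best bound was $(4+o(1))d/\log d$ [5]. The first conjecture was open even for list colouring; see [6].

### New results

**Theorem 1.** For all $\varepsilon>0$ and $t\ge1$ there is $\kappa_0$ such that the following holds whenever $\mu\ge1$ and $d/\mu\ge\kappa_0$. Let $H$ be a $K_{1,t,t}$-free partitioned graph of local degree at most $\mu$, in which the vertices of each part have average degree at most $d$. If every part has size at least
$$(1+\varepsilon)\frac{d}{\log(d/\mu)},$$
then $H$ has an independent transversal.

The case $t=\mu=1$ proves the Cambie–Kang conjecture, including its bolder version. The bound is within a factor $2+o(1)$ of optimal for every integer $\mu$ (Section 7). Any constant below $1$ would improve Molloy's theorem, and with it Shearer's upper bound [19] on the Ramsey number $R(3,k)$.

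**Theorem 2.** For every $r\ge4$ there are $C_r$ and $\kappa_0$ such that Theorem 1 holds for $K_r$-free $H$, with $C_r$ in place of $1+\varepsilon$.

An $F$-free graph is $K_r$-free for $r\ge|V(F)|$, so this proves the Anderson–Bernshteyn–Dhawan conjecture. Theorem 2 relies on one lemma from the preprint [18], stated below as Lemma 9. Theorem 1 uses only standard probabilistic tools.

In *conflict colouring*, each edge of a multigraph forbids one pair of colours at its ends. The *conflict degree* is the largest number of edges between two vertices $u,v$ that involve the same colour at $u$. The *adaptable choosability* $\mathrm{ch}_a$ is the least list size that always suffices when each forbidden pair has the form $(c,c)$.

For multigraphs with no cycles of length three or four, Aliaj and Molloy [1] proved $\mathrm{ch}_a\le(2\sqrt2+o(1))\sqrt{\Delta/\log\Delta}$. They asked whether lists of this size suffice for conflict degree $\Delta^\gamma$ with some fixed $\gamma>0$, and if so how large $\gamma$ can be.

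**Corollary 3.** Consider conflict colouring on a triangle-free multigraph of maximum degree $\Delta$, with conflict degree at most $\mu$, where $\mu\ge1$ and $\Delta/\mu^2\to\infty$. Lists of size
$$(\sqrt2+o(1))\sqrt{\Delta/\log(\Delta/\mu^2)}$$
suffice. In particular, $\mathrm{ch}_a\le(\sqrt2+o(1))\sqrt{\Delta/\log\Delta}$. For $K_r$-free multigraphs the same bounds hold with $O_r(1)$ in place of $\sqrt2$.

So the first question has a positive answer, with $\gamma=3/8$. Section 7 shows that $\gamma$ cannot exceed $7/16$, and that $\sqrt2$ cannot be replaced by a constant below $1$.

### The method

We use a semi-random procedure in which vertices carry martingale weights $a_x$, following Johansson [13]. Two ideas give the constant $1$.

First, we make no attempt to concentrate the weighted degrees $D_x$. We track one potential per part, roughly
$$\sum_{x\in V_i}\frac{a_x\log(1/a_x)}{D_x}.$$
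It is convex in the $D_x$, so their fluctuations only help. This potential is modelled on Shearer's function [19], in the weighted form that Martinsson and Steiner [16] used for fractional colouring.

Second, each part has a residual demand $\rho_i$, initially $1$, and its vertices are activated at rates $a_x/\rho_i$. In expectation, the disappearance of finished parts offsets the effect of this acceleration on the $D_x$. The potential falls essentially no faster than the demand, and a part is finished by the time its demand runs out. An initial potential of $1+\varepsilon$ therefore suffices.

For Theorem 2 we add the weight adjustments of [18], with an entropy-minus-edge-weight potential of the kind used there. As stated in [18], one adjustment may change one vertex in every part. With colour-degrees it could then change the entire neighbourhood of a part, which would destroy concentration. Lemma 10 removes this obstacle.

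## 2. Tools and a reduction

We use Chernoff's bounds, the symmetric Lovász Local Lemma, and the following standard inequality (see [20]).

**Lemma 4.** Let $X$ be a function of independent Bernoulli variables with means $q_o$. Suppose that changing variable $o$ changes $X$ by at most $\gamma_o\le\gamma$. Then for $u>0$,
$$\Pr(|X-\mathbb EX|\ge u)\le2\exp\left(-\frac{u^2}{2\sum_oq_o\gamma_o^2+2\gamma u/3}\right).$$

Fix $A\ge2$. A *$(d,\mu,\sigma)$-instance* is a partitioned graph of local degree at most $\mu$, with labels $\ell_x\in[1/A,A]$, such that
$$\deg(x)\le\ell_xd\quad\text{for all }x,\qquad\sum_{x\in V_i}1/\ell_x\ge\sigma d\quad\text{for all }i.$$
By deleting vertices, we always assume $|V_i|\le A(\sigma d+A)$.

We reduce the local degree by repeated sampling, following the idea of [15].

**Lemma 5.** Let $\mu\ge1$, $\kappa=d/\mu\to\infty$ and $1/\log\kappa\le\sigma\le1$. Every $(d,\mu,\sigma)$-instance contains an induced $(d',\mu',(1-o(1))\sigma)$-instance, obtained by shrinking its parts, with $d'/\mu'=\kappa$ and $1\le\mu'\le\log^5\kappa$.

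*Proof.* Suppose $\mu>\log^5\kappa$. Put $\pi=\mu^{-1/2}$ and $\eta=\mu^{-1/8}$, and keep each vertex independently with probability $\pi$. The bad events are:

* a vertex $x$ has more than $(1+\eta)\pi\ell_xd$ kept neighbours;
* a vertex has more than $(1+\eta)\pi\mu$ kept neighbours in a given part;
* the sum of $1/\ell_x$ over the kept vertices of a part is less than $(1-\eta)\pi\sigma d$.

As long as $\sigma\ge1/(2\log\kappa)$, both $\ell_xd$ and $\sigma d$ are at least $\mu$. Chernoff's bounds then give each event probability at most $\exp(-\Omega_A(\mu^{1/4}))$. Each event shares variables with $O_A(\kappa^2\mu^2)$ others, and $\log(\kappa\mu)=o(\mu^{1/4})$. The Local Lemma yields an instance with parameters
$$\left((1+\eta)\pi d,\ (1+\eta)\pi\mu,\ \tfrac{1-\eta}{1+\eta}\sigma\right).$$
The ratio $\kappa$ is unchanged, and the new value of $\mu$ lies in $[1,\mu^{2/3}]$. Repeat until $\mu\le\log^5\kappa$. The values of $\eta$ sum to $O((\log\kappa)^{-5/8})$, so $\sigma$ changes by a total factor $1-o(1)$. ∎

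**Proposition 6.** Write $L=\log d$.

(a) Fix $A,\varepsilon,t$. For large $d$, every $K_{1,t,t}$-free $(d,L^5,(1+\varepsilon)/L)$-instance has an independent transversal.

(b) Fix $r\ge4$ and $A=4$. There is $C=C(r)\ge1$ such that, for large $d$, every $K_r$-free $(d,L^5,C/L)$-instance has an independent transversal.

*Deduction of Theorems 1 and 2.* Fix $\eta\in(0,1/2]$ and put $A=2/\eta$ and $\ell_x=\eta+\deg(x)/d$. Delete all vertices of degree greater than $d/\eta$. A part of size $k$ retains at least $(1-\eta)k$ vertices, whose average label is at most $1+\eta$. By convexity these vertices satisfy $\sum1/\ell_x\ge\frac{1-\eta}{1+\eta}k$.

Now apply Lemma 5, noting that $\log d'\ge\log\kappa$. For Theorem 1, take $\eta$ small and use (a) with $\varepsilon/2$. For Theorem 2, take $\eta=1/2$ and $C_r=4C$, and use (b). ∎

## 3. One round

In Sections 3–6, $H$ is an instance as in Proposition 6 and $d$ is large. In particular, parts have size at most $d$, degrees are at most $d^2$, and the local degree is at most $L^5$. Fix $\delta\in(0,1/4]$ and put
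$$b=d^{-\delta},\qquad\theta=b^{1/10},\qquad\Gamma=\exp(L^{2/3}),\qquad\rho_{\min}=\theta/L^9.$$
We write $\tilde O(X)$ for a quantity of absolute value at most $\Gamma^cX$, where $c$ is an absolute constant. Note that $\Gamma$ exceeds every fixed power of $L$, while $\tilde O(\theta)=o(1)$. All error terms are uniform over instances, states and parts.

### States

A *state* consists of:

* an independent set of *chosen* vertices, at most one per part (parts without a chosen vertex are *open*);
* a number $\rho_i\in[\rho_{\min},1]$ for each open part;
* a set of *live* vertices, each lying in an open part and having no chosen neighbour, with weights $a_x>0$.

Within a state, $V_i$ and $N(x)$ contain only live vertices, and $j(x)$ is the index of the part containing $x$. Write $p(S)=\sum_{x\in S}p_x$, and define
$$p_x=\frac{a_x}{\rho_{j(x)}},\qquad D_x=p(N(x)),\qquad T_x=\sum_{y\in N(x)}p_y\,p(N(x)\cap N(y)),$$
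$$W_i=\sum_{x\in V_i}a_x,\qquad z_i=\theta\,p(V_i)=\frac{\theta W_i}{\rho_i}.$$
The state is *tame* if $a_x\le b$, $D_x\le\Gamma$ and $W_i\le\Gamma$ for all $x$ and $i$. In a tame state, $p_x\le\theta^8$ and $z_i\le\Gamma L^9$.

### Operations

An *operation* $o$ has a *support* $J_o$ of live vertices, a *rate* $\lambda_o\ge0$, and *multipliers* $m^o_x\ge0$, with $m^o_x=1$ for $x\notin J_o$. A finite family of operations is *admissible* if each support lies in a ball of radius $\sqrt L$ in $H$ and, for all $o,x,i$,
$$m_x^o\le\Gamma,\qquad\sum_{o:\,x\in J_o}\lambda_o\le\Gamma,\qquad p(J_o)\le\Gamma,\qquad|J_o\cap V_i|\le\Gamma.$$

The *activation* of a live vertex $u$ is the operation with support $N(u)$, rate $p_u$, and multiplier $0$ on its support. In a tame state the activations form an admissible family.

### The round

A round starts from a tame state. It uses all the activations, an admissible family of *extra* operations with nonempty supports, and *decay rates* $\nu_x\in[0,\Gamma]$. For Theorem 1 there are no extra operations and $\nu=0$.

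1. Each operation *fires* independently with probability $\theta\lambda_o$. A vertex is *activated* if its activation fires.
2. In each open part that contains an activated vertex with no activated neighbour, choose one such vertex. The part is then closed.
3. For each live $x$, consider the fired operations whose supports contain $x$, and set
$$M_x=\begin{cases}1-\theta\nu_x+\theta\sum_o\lambda_o(1-m^o_x)&\text{if there are none,}\\ m^o_x&\text{if }o\text{ is the only one,}\\0&\text{if there are at least two.}\end{cases}$$
4. Set
$$a'_x=a_xM_x,\qquad\rho'_i=\max\left\{\rho_{\min},\ \rho_i\,\frac{1+\delta z_i}{1+z_i}\right\}.$$
A vertex stays live if its part stays open and $a'_x>0$.

Every neighbour $x$ of an activated vertex has $M_x=0$, so the result is a state. For every previously live $x$ and previously open $i$, put $W_i'=\sum_{x\in V_i}a_x'$, and let $D'_x$ be the sum of $a'_y/\rho'_{j(y)}$ over the neighbours $y$ of $x$ that stay live.

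We have $0\le M_x\le\Gamma$. Let $f(m)=m\log m-m+1$, with $0\log0=0$. Then
$$\begin{aligned}\mathbb EM_x&=1-\theta\nu_x+\tilde O(\theta^2),\\ \mathbb E[M_x\log M_x]&=\theta\sum_o\lambda_of(m_x^o)-\theta\nu_x+\tilde O(\theta^2),\\ \mathbb E[M_xM_y]&=1+\theta\sum_o\lambda_o(m^o_x-1)(m^o_y-1)-\theta(\nu_x+\nu_y)+\tilde O(\theta^2).\end{aligned}\tag{1}$$
To check this, let $\lambda\le4\Gamma$ be the total rate of the operations whose supports contain $x$ or $y$. None of them fires with probability $1-\theta\lambda+\tilde O(\theta^2)$. Only $o$ fires with probability $\theta\lambda_o(1+\tilde O(\theta))$. At least two fire with probability $\tilde O(\theta^2)$. Summing over these cases gives (1).

The activations contribute $D_x$ to the sum in the second line of (1), and $p(N(x)\cap N(y))$ to the sum in the third.

**Lemma 7.** For each live $x$, let $\beta_x\in[0,\Gamma]$ and $\varphi_x:[0,\Gamma]\to[-\Gamma^2,\Gamma^2]$ be given. Some outcome of the round satisfies the following for every part $i$ open at its start:

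1. $W'_i\le W_i+\tilde O(\theta^2)$.
2. $\sum_{x\in V_i}a_x\varphi_x(M_x)\ge\sum_{x\in V_i}a_x\,\mathbb E\varphi_x(M_x)-\theta^2$.
3. $\sum_{x\in V_i}\beta_xa_xM_xD'_x\le\sum_{x\in V_i}\beta_xa_x\sum_{y\in N(x)}p_y\,\mathbb E[M_xM_y]+\tilde O(\theta^2)$.
4. If $z_i\ge L^8$, then part $i$ is closed.

*Proof.* Fix $i$. Call an event *likely* if it fails with probability $O(e^{-L^2})$. By Lemma 4,
$$\text{if }\ \max_o\gamma_o\le\theta^8\ \text{ and }\ \sum_o\theta\lambda_o\gamma_o=\tilde O(1),\ \text{ then }\ |X-\mathbb EX|\le\theta^2\ \text{ is likely.}\tag{2}$$

*Items 1 and 2.* Operation $o$ changes either random sum by at most
$$\gamma_o=2\Gamma^2\sum_{x\in J_o\cap V_i}a_x=\tilde O(b).$$
Also $\sum_o\theta\lambda_o\gamma_o\le4\theta\Gamma^3W_i=\tilde O(1)$. By (1) and (2), both items are likely.

*Item 3.* For $x\in V_i$ and $y\in N(x)$, put $c_{xy}=\beta_xa_xp_y$. Let $c_j$ be the sum of the $c_{xy}$ with $y\in V_j$, and let $S=\sum_jc_jz_j$. Each $y$ has at most $L^5$ neighbours in $V_i$, so
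$$\sum_{x,y}c_{xy}=\tilde O(1),\qquad\sum_yc_{xy}=\tilde O(b),\qquad\sum_xc_{xy}=\tilde O(bp_y),\qquad c_j=\tilde O(b/\theta).\tag{3}$$

Let $I_j$ indicate that no vertex of $V_j$ is activated. Let $I_j^*$ indicate that some activated vertex of $V_j$ has an activated neighbour. Part $j$ stays open only if $I_j+I_j^*\ge1$. Put $\omega_j=(1+z_j)/(1+\delta z_j)$, so that $\rho_j/\rho_j'\le\omega_j\le1/\delta$. The left side of item 3 is at most
$$X+\frac{\Gamma^2}{\delta}\sum_jc_jI_j^*,\qquad\text{where }X=\sum_{x,y}c_{xy}M_xM_y\,\omega_{j(y)}I_{j(y)}.\tag{4}$$

We first bound $X$. For $j=j(y)$, conditioning on $I_j=1$ switches off the activations in $V_j$. These do not affect $M_y$. They affect $M_x$ only if a neighbour of $x$ in $V_j$ is activated, which has probability at most $L^5\theta^9$. Hence
$$\mathbb E[M_xM_y\mid I_j=1]=\mathbb E[M_xM_y]+\tilde O(\theta^2).$$
Since $\Pr(I_j=1)\le e^{-z_j}\le1/(1+z_j)$ and $z_j\le\Gamma L^9$, we also have
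$$\omega_j\Pr(I_j=1)\le\frac1{1+\delta z_j}\le1-\frac{2z_j}{\Gamma^2}.$$
By (1), $\mathbb E[M_xM_y]\ge1/2$. Therefore
$$\mathbb EX\le\sum_{x,y}c_{xy}\,\mathbb E[M_xM_y]-\frac S{\Gamma^2}+\tilde O(\theta^2).\tag{5}$$

Operation $o$ affects the $(x,y)$ term of $X$ only if $x\in J_o$, or $y\in J_o$, or $o$ is the activation of a vertex of $V_{j(y)}$. Let $\gamma_o$ be $\Gamma^2/\delta$ times the sum of $c_{xy}$ over these terms. By (3) and admissibility,
$$\gamma_o=\tilde O\big(b|J_o\cap V_i|+b\,p(J_o)+b/\theta\big)\le\theta^8.$$
Moreover,
$$\sum_o\theta\lambda_o\gamma_o\le\frac{\Gamma^2}\delta\sum_{x,y}c_{xy}(4\theta\Gamma+z_{j(y)})=\tilde O(1).$$
By (2), it is likely that $X\le\mathbb EX+\theta^2$.

We bound the second term of (4) through matchings, a device also used in [18]. Give each live edge $e=uv$ the weight $c(e)=c_{j(u)}+c_{j(v)}\le\theta^3$, and consider only edges of positive weight. There are $d^{O(1)}$ of them. Call $e$ *active* if both ends are activated, which has probability $q_e=\theta^2p_up_v$. Then $\sum_jc_jI_j^*$ is at most the total weight of the active edges, and
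$$\sum_eq_ec(e)=\theta^2\sum_up_uD_uc_{j(u)}\le\theta\Gamma S.$$

Let $Y$ be the largest weight of a matching of active edges. Expanding the product over an optimal matching gives
$$\exp(Y/\theta^3)\le\sum_{\text{matchings }\mathcal M}\ \prod_{e\in\mathcal M}\mathbf 1[e\text{ active}]\,\big(\exp(c(e)/\theta^3)-1\big).$$
The edges of a matching are active independently, so
$$\mathbb E\exp(Y/\theta^3)\le\prod_e\big(1+2q_ec(e)/\theta^3\big)\le\exp(2\theta\Gamma S/\theta^3).$$
By Markov's inequality, $Y\le2\theta\Gamma S+\theta^2$ is likely.

A given vertex has at least $L^2$ activated neighbours with probability at most $(\theta\Gamma)^{L^2}$. So it is likely that this happens at no end of a positive-weight edge. The active edges then split into at most $2L^2$ matchings, and the second term of (4) is $\tilde O(\theta S+\theta^2)$. The term $-S/\Gamma^2$ in (5) absorbs $\tilde O(\theta S)$. Thus item 3 is likely.

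*Item 4.* Suppose $z_i\ge L^8$. By Chernoff's bound, it is likely that at least $L^8/2$ vertices of $V_i$ are activated. Consider all edges meeting $V_i$ with both ends activated. They contain a matching of size at least $L^2$ with probability at most $(\theta\Gamma z_i)^{L^2}$, so it is likely that a maximal matching among them is smaller. Every activated vertex of $V_i$ with an activated neighbour is adjacent to an end of this matching outside $V_i$. There are therefore at most $L^2\cdot L^5<L^8/2$ such vertices, and part $i$ is closed.

*All parts at once.* Join two parts if $H$ has an edge between them. This graph has maximum degree at most $d^3$. Assign each extra operation to the part containing the centre of its ball, and the activation of $u$ to the part containing $u$. The events above for part $i$ depend only on operations assigned within distance $\sqrt L+3$ of $i$. They are thus mutually independent of the events for all but $\exp(O(L^{3/2}))$ other parts. The Local Lemma completes the proof. ∎

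## 4. Iterating the round

Put $\Lambda=3L/\delta$ and $s_x=\log(b/a_x)$. Let $g(s,D)$, defined for real $s$ and $D\ge0$, satisfy:

* **(G1)** $g(s,D)\le\max\{s,0\}/(\delta L)$.
* **(G2)** For $s>0$, $g(s,D)$ is non-increasing in $D$.
* **(G3)** If $s\le3L$ and $g(s,D)>0$, then $D\le\Lambda$.

The *potential* of an open part is
$$\Phi_i=\sum_{x\in V_i}a_x\,g(s_x,D_x).$$
A state is *clean* if every live $x$ has $a_x\ge d^{-3}$ and $g(s_x,D_x)>0$. In a clean state,
$$a_x<b,\qquad0<s_x\le3L,\qquad D_x\le\Lambda,\qquad\Phi_i\le3W_i/\delta.\tag{6}$$
In particular, a clean state with bounded $W_i$ is tame.

To *clean* a state, simultaneously discard all live vertices that violate one of the two conditions. By (G1) and (G2), the terms of the remaining vertices can only increase, so the result is clean. A discarded positive term has $a_x<d^{-3}$, and is at most $3d^{-3}/\delta$ by (G1). Cleaning therefore lowers each $\Phi_i$ by at most $O(d^{-2})=o(\theta)$.

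**Lemma 8.** Fix a constant $W_*$. Suppose that:

(I) There is a clean state with no chosen vertices in which every part has $\rho_i=1$, $W_i\le W_*$ and $\Phi_i\ge\frac1{1-\delta}+2\delta$.

(II) For every clean state with all $W_i\le W_*+1$, some application of Lemma 7 gives an outcome in which every part that stays open has new potential
$$\Phi_i'\ge\Phi_i-\theta W_i-o(\theta).$$

Then, for large $d$, $H$ has an independent transversal.

*Proof.* Starting from (I), perform $n^*=\lceil6/(\delta^2\theta)\rceil$ rounds as in (II), cleaning after each. By item 1 of Lemma 7, $W_i\le W_*+o(1)$ throughout, so (II) always applies.

Suppose that part $i$ is open at the end. Drop the index $i$, and let $W(n)$ and $\Phi(n)$ be the values after $n$ rounds. We claim that
$$\sum_{n<n^*}\theta W(n)\le\frac1{1-\delta}+o(1).\tag{7}$$

By item 4 of Lemma 7, $z<L^8$ in every round. Consider first a round in which $\rho(1+\delta z)/(1+z)<\rho_{\min}$. Then $\rho<\rho_{\min}/\delta$, so $W=z\rho/\theta\le1/(\delta L)$. Such rounds contribute $o(1)$ to (7) in total.

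In every other round $\rho'=\rho(1+\delta z)/(1+z)$, and so
$$(1-\delta)\theta W=(\rho-\rho')(1+z)\le(\rho-\rho')+(W_*+1)\,\theta\log(\rho/\rho').$$
Since $\rho$ never increases, the right sides sum to at most $1+(W_*+1)\theta\log(1/\rho_{\min})=1+o(1)$. This proves (7).

By (I), (II) and (7), we have $\Phi(n)\ge\delta$ for all $n\le n^*$. By (6), $W(n)\ge\delta^2/3$. The sum in (7) is then at least $2$, which contradicts $\delta\le1/4$. So every part is closed, and the chosen vertices form an independent transversal. ∎

## 5. Proof of Proposition 6(a)

Choose $\delta\in(0,1/4]$ so small that
$$(1+\varepsilon)\left(\frac{1-2\delta}{1+\delta A}-\delta A\right)\ge\frac1{1-\delta}+2\delta,\tag{8}$$
and take
$$g(s,D)=\frac s{D+\delta L}-\delta.$$
Conditions (G1)–(G3) are immediate. We verify the hypotheses of Lemma 8.

**(I).** Make every vertex live with $a_x=L/d$, and put $\rho_i=1$. Then $W_i=O(1)$, $D_x\le\ell_xL$ and $s_x\ge(1-2\delta)L$. Thus
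$$g(s_x,D_x)\ge\frac{1-2\delta}{\ell_x+\delta}-\delta\ge\frac1{\ell_x}\left(\frac{1-2\delta}{1+\delta A}-\delta A\right)>0.$$
Since $\sum_{x\in V_i}1/\ell_x\ge(1+\varepsilon)d/L$, condition (I) follows from (8).

**(II).** Take a clean state with bounded $W_i$. We first show that $T_x=o(1)$.

Assume $D_x>0$. Sample $u_1,\dots,u_t,v_1,\dots,v_t$ independently from $N(x)$, each with distribution $p/D_x$. Two samples are adjacent with probability $T_x/D_x^2$. By two applications of Jensen's inequality, every $u$ is adjacent to every $v$ with probability at least $(T_x/D_x^2)^{t^2}$. Since $N(x)$ contains no $K_{t,t}$, this event forces two of the $u$'s or two of the $v$'s to coincide. That has probability at most $t^2\theta^8/D_x$. Hence
$$T_x\le\Lambda^2(t^2\theta^8)^{1/t^2}=o(1).$$

Run the round with no extra operations and $\nu=0$. Then $M_x\in\{0,1+\theta D_x\}$. If $M_x\ne0$, the new value of $s_x$ is the deterministic number
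$$s_x^+=s_x-\log(1+\theta D_x)\ge s_x-\theta D_x>0.$$
The last inequality holds because $s_x>\delta D_x$ in a clean state. Put
$$\beta_x=\frac{s_x^+}{(D_x+\delta L)^2},\qquad\alpha_x=g(s_x^+,D_x)+\beta_xD_x.$$
Both are $O(1)$. The function $g(s_x^+,\cdot)$ is convex, so it lies above its tangent at $D_x$:
$$g(s_x^+,D'_x)\ge\alpha_x-\beta_xD'_x.$$

Apply Lemma 7 with these $\beta_x$ and with $\varphi_x(M)=\alpha_xM$. By items 2 and 3 and by (1), every part that stays open satisfies
$$\begin{aligned}\Phi_i'&\ge\sum_{x\in V_i}a_xM_x(\alpha_x-\beta_xD_x')\\&\ge\sum_{x\in V_i}a_x\big(\alpha_x-\beta_xD_x-\theta\beta_xT_x\big)-\tilde O(\theta^2)\\&=\sum_{x\in V_i}a_x\,g(s_x^+,D_x)-o(\theta).\end{aligned}$$
Finally,
$$g(s_x,D_x)-g(s_x^+,D_x)\le\frac{\theta D_x}{D_x+\delta L}\le\theta.$$
So $\Phi_i'\ge\Phi_i-\theta W_i-o(\theta)$, which is (II). This proves Proposition 6(a) and Theorem 1. ∎

## 6. Proof of Proposition 6(b)

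Consider a graph with positive weights $p$, a family $\mathcal O$ of operations, and decay rates $\nu_x\ge0$. With $D_x$ and $T_x$ as before, define
$$R_x=T_x+\sum_{o\in\mathcal O}\lambda_o\Big[f(m_x^o)+\sum_{y\in N(x)}p_y(m_x^o-1)(m_y^o-1)\Big]+\Lambda\nu_x-\sum_{y\in N(x)}p_y(\nu_x+\nu_y).$$

The next statement is the local weight adjustment lemma of [18, Section 2]. We have divided its inequality at $x$ by the weight of $x$, written $\nu_x$ for the total rate of its "drop operations" at $x$, and absorbed its explicit parameters into $c$.

**Lemma 9 (OpenAI [18]).** For every $r\ge4$ there are $B,c\ge1$ such that the following holds for all sufficiently large $\Lambda$, with $U=\exp(c\log^2\Lambda)$. Let a $K_r$-free graph have positive weights $p$ with all $D_x\le\Lambda$. Let its vertices be partitioned into classes so that each vertex has at most one neighbour in each class. Then there are a finite family $\mathcal O$ of operations and rates $\nu_x\ge0$ such that:

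* each support is nonempty, lies in a ball of radius $c\log\Lambda$, and has at most $U$ vertices in each class;
* all multipliers lie in $[0,U]$;
* $\nu_x+\sum_{o:\,x\in J_o}\lambda_o\le\Lambda^4$ and $R_x\le BD_x$ for every $x$.

We also need supports of small *weight*, and we must allow local degree $L^5$. We obtain both by applying Lemma 9 to a random auxiliary partition and averaging.

**Lemma 10.** In a clean, tame state of a $K_r$-free instance, there are an admissible family $\mathcal O$ with nonempty supports and decay rates $\nu_x\in[0,\Gamma]$ such that $R_x\le BD_x+1$ for every live $x$.

*Proof.* Put $Q=\lceil e^{\sqrt L}\rceil$. Say that $x$ has *level* $h$ if $2^{-h-1}<p_x\le2^{-h}$. Since $d^{-3}\le p_x\le1$, there are at most $5L$ levels.

Make the following choices uniformly and independently. Give each vertex a *tag* in $\{1,\dots,\lceil L^5\rceil Q\}$. Give each triple (part, tag, level $h$) a *code* in $\{1,\dots,2^hQ\}$. Each vertex inherits the code of its triple. Two vertices are in the same *class* if they have the same level and the same code.

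Call an edge $xy$ *spoiled* if $x$ has another neighbour in the class of $y$, or $y$ has another neighbour in the class of $x$. Suppose $y$ has level $h$. Then $x$ has at most $L^5$ neighbours in the part of $y$, and at most $2^{h+1}\Lambda$ neighbours of level $h$. So the first alternative has probability at most $1/Q+2\Lambda/Q$. Each edge is therefore spoiled with probability at most $6\Lambda/Q$.

Delete the spoiled edges. Every vertex now has at most one neighbour in each class, so Lemma 9 applies, with $U=\exp(O(\log^2L))$. Level $h$ has at most $2^hQ$ classes, and each part meets at most $5L\lceil L^5\rceil Q$ classes. Hence every support $J$ satisfies
$$p(J)\le5LQU\le\Gamma,\qquad|J\cap V_i|\le5L\lceil L^5\rceil QU\le\Gamma.$$
Also $c\log\Lambda\le\sqrt L$ and $U,\Lambda^4\le\Gamma$, so the family is admissible.

Now restore the spoiled edges, keeping $\mathcal O$ and $\nu$. This does not decrease $D_x$. It changes the terms of $R_x$ as follows.

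* $T_x$ gains the terms from triangles with a spoiled edge. The expected gain is at most $3\Lambda^2\cdot6\Lambda/Q$.
* The sum over $\mathcal O$ gains at most $\Lambda^4U^2\sum_{y:\,xy\text{ spoiled}}p_y$. The expectation of this bound is at most $\Lambda^5U^2\cdot6\Lambda/Q$.
* The terms involving $\nu$ do not increase.

So $\mathbb ER_x\le BD_x+1$ for large $d$.

Finally, take the disjoint union of the families over the finitely many outcomes, multiplying each rate by the probability of its outcome. Average the decay rates in the same way. Admissibility is preserved. Since $R_x$ is affine in the rates, the resulting family satisfies $R_x\le BD_x+1$. ∎

Take $\delta=1/4$, so that $\Lambda=12L$, and put
$$g(s,D)=\frac{s-D}{(B+2)\Lambda},\qquad C=6144(B+2).$$
Conditions (G1)–(G3) are immediate. We verify the hypotheses of Lemma 8.

**(I).** Make every vertex live with $a_x=L/(16d)$, and put $\rho_i=1$. Then $D_x\le L/4$ and $s_x\ge L/2$, so $g(s_x,D_x)\ge1/(48(B+2))$. Each part has at least $Cd/(4L)$ vertices. Hence $W_i\ge C/64$ and $\Phi_i\ge2$. Also $W_i=O(1)$, so (I) holds.

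**(II).** Use the extra operations and decay rates of Lemma 10. Apply Lemma 7 with $\beta_x=1$ and $\varphi_x(M)=Ms_x-M\log M$. For a part that stays open,
$$(B+2)\Lambda\,\Phi_i'=\sum_{x\in V_i}a_x\big(\varphi_x(M_x)-M_xD_x'\big).$$
By (1), including the contributions of the activations,
$$\mathbb E\varphi_x(M_x)-\sum_{y\in N(x)}p_y\,\mathbb E[M_xM_y]=s_x-D_x-\theta\big(D_x+R_x-(\Lambda+1-s_x)\nu_x\big)+\tilde O(\theta^2).$$
We have $s_x\le\Lambda$, and $D_x+R_x\le(B+1)D_x+1\le(B+2)\Lambda$. Items 2 and 3 of Lemma 7 therefore give
$$\Phi'_i\ge\Phi_i-\theta W_i-\tilde O(\theta^2),$$
which is (II). This proves Proposition 6(b) and Theorem 2. ∎

## 7. Conflict colouring and lower bounds

*Proof of Corollary 3.* Put $R=\Delta/\mu^2$. For a constant $c$, take lists of size $k=\lceil c\sqrt{\Delta/\log R}\,\rceil$. Form $H$ with one part for each list and an edge for each forbidden pair. Its local degree is at most $\mu$, and each part has average degree at most $d=\Delta/k$. A clique of $H$ projects to a clique of the same size in the multigraph.

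For large $R$ we have $k\le\sqrt\Delta$, so $d/\mu\ge\sqrt R$. Hence
$$\frac d{\log(d/\mu)}\le\frac{2\Delta}{k\log R}\le\frac{2k}{c^2}.$$
Theorem 1 applies for every fixed $c>\sqrt2$, and Theorem 2 applies for $c=\sqrt{2C_r}$. For adaptable colouring, deleting repeated constraints makes the conflict degree at most $1$. ∎

**Lower bounds.** By Bollobás [8], for large $D$ there is a graph $G$ of girth at least five and maximum degree $D$ that is not $k_0$-colourable, where $k_0=(\frac12-o(1))D/\log D$. We blow up the colours, as in [1]. For an integer $\mu\ge1$, give $v\in V(G)$ the part $\{v\}\times[k_0]\times[\mu]$. Join $(v,c,u)$ to $(v',c,u')$ whenever $vv'\in E(G)$.

This graph is triangle-free, with local degree $\mu$ and maximum degree $d=\mu D$. It has no independent transversal, since one would give a proper $k_0$-colouring of $G$. Its parts have size
$$k=\mu k_0=\left(\tfrac12-o(1)\right)\frac d{\log(d/\mu)}.$$
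So Theorem 1 is optimal up to a factor $2+o(1)$, and Theorem 2 has the correct order.

The same example is a conflict colouring instance on a multigraph with no cycles of length three or four. It has conflict degree $\mu$ and maximum degree $\Delta=\mu^2k_0D$, and
$$k=(1+o(1))\sqrt{\Delta/\log(\Delta/\mu^2)}.$$
For $\mu=1$ it is an adaptable colouring instance. Hence both triangle-free bounds in Corollary 3 are optimal up to a factor $\sqrt2+o(1)$.

Finally, fix $\gamma\in(0,1/2)$ and take $\mu=\lfloor(k_0D)^{\gamma/(1-2\gamma)}\rfloor$. Then $\mu\le\Delta^\gamma$ and
$$k=\big((1-2\gamma)^{-1/2}+o(1)\big)\sqrt{\Delta/\log\Delta}.$$
The constant exceeds $2\sqrt2$ when $\gamma>7/16$. The supremum of the exponents in the second question of Aliaj and Molloy therefore lies in $[3/8,7/16]$. Its exact value remains open.
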